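\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\tens}{\otimes}
\newcommand{\M}{\mathbb{M}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{pf}[1][Proof]{\noindent{\it #1} : }
{\hfill\vrule height6pt width6pt depth0pt\par\medskip}

\title{A Markov dilation for real Schur multipliers by induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove Ricard's theorem on the factorization of self-adjoint Markov Schur
multipliers by an induction whose only computation is a product of two
$2\times 2$ matrices.
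\end{abstract}

Rota's theorem \cite{Ro} expresses the even powers of a self-adjoint Markov
operator through a reversed martingale. Anantharaman-Delaroche \cite{AD}
extended it to von Neumann algebras for the operators that she called
factorizable. This is a true restriction, even for Schur multipliers on
matrix algebras, as shown by Haagerup and Musat \cite{HM}. On the other hand,
Ricard \cite{Ri} proved that self-adjoint Markov Schur multipliers are always
factorizable. The purpose of this note is to give a simpler proof of his
result.

\medskip

We first recall how it is usually obtained. The symbol of such a multiplier is
the Gram matrix of unit vectors in a real Hilbert space, and the point is to
replace these vectors by unitaries in a tracial algebra. Ricard uses the field
operators on the antisymmetric Fock space. In finite dimension, Haagerup and
Musat use generators of the CAR algebra \cite[Corollary 2.5 and Remark 2.7]{HM}.
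The shortest argument we know is that of Dykema and Juschenko
\cite[Theorem 3.1]{DJ}, who write these generators as Jordan--Wigner matrices.
The same device appears in Tsirelson's work on quantum correlations \cite{Ts}.
In each case one first constructs a linear map $\omega$ such that
$$\omega(\xi)\omega(\eta)+\omega(\eta)\omega(\xi)=2\la\xi,\eta\ra 1,$$
and then deduces the required properties from this relation.

We omit this construction altogether and remove the vectors one at a time.
When the direction of the first vector is split off, scalar products obey a
simple rule, and the traces of products of $2\times2$ reflections obey the same
one. The induction hypothesis is just the statement to be proved. No Fock
space, no system of generators and no relation between distinct unitaries is
needed, and finite and infinite symbols are treated together. The final passage
from the unitaries to the dilation is Ricard's. For its converse, see
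\cite{HM,DL}.

\medskip

We use the terminology of \cite{AD,Ri}, and refer to \cite{T} for tensor
products and modular groups. All states are normal and faithful.

\begin{defi}
A map $Q:(M,\phi)\to(N,\psi)$ between von Neumann algebras with states is
Markov if it is normal, unital and completely positive, with $\psi\circ Q=\phi$
and $Q\circ\sigma_t^\phi=\sigma_t^\psi\circ Q$ for all real $t$.

It is factorizable if there are $(\tilde M,\tilde\phi)$ and Markov
$*$-homomorphisms $\pi:(M,\phi)\to(\tilde M,\tilde\phi)$ and
$\rho:(N,\psi)\to(\tilde M,\tilde\phi)$ such that
$$\tilde\phi(\pi(x)\rho(y))=\psi(Q(x)y),\qquad x\in M,\ y\in N.$$
\end{defi}

A Markov map $Q$ from $(M,\phi)$ to itself is self-adjoint if
$\phi(Q(x)y)=\phi(xQ(y))$ for all $x,y\in M$.

From now on $M=\B(\ell_2^I)$, with matrix units $e_{i,j}$, and $\phi$ is any
state with a diagonal density $D=\sum_i\lambda_ie_{i,i}$. The $\lambda_i$ are
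strictly positive and summable, so we may assume that
$I\subset\N=\{0,1,\dots\}$. The modular group is the conjugation by $D^{it}$.
The Schur multiplier with symbol $T=(t_{i,j})$ is the map
$M_T:(x_{i,j})\mapsto(t_{i,j}x_{i,j})$.

Suppose that $M_T$ is Markov and self-adjoint. Applying it to $1$ and to
$\sum_{i,j\in F}e_{i,j}$, for $F$ finite, shows that $t_{i,i}=1$ and that $T$
is positive semi-definite. Self-adjointness with $x=e_{i,j}$ and $y=e_{j,i}$
gives $t_{i,j}=t_{j,i}$, so $T$ is real. Hence $T$ is a Gram matrix,
$$t_{i,j}=\la\xi_i,\xi_j\ra,$$
where the $\xi_i$ are unit vectors in a real Hilbert space.

\begin{thm}[Ricard]\label{main}
Every self-adjoint Markov Schur multiplier on $(\B(\ell_2^I),\phi)$ is
factorizable.
\end{thm}

The dilation will take place in $\B(\ell_2^I)\overline\tens R$, where
$(R,\tau)$ is the infinite tensor product of copies of $\M_2$ with their
normalized traces. Separating the first factor identifies $R$ with $\M_2(R)$,
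in such a way that
$$\tau\begin{pmatrix}a&b\\c&d\end{pmatrix}=\frac{\tau(a)+\tau(d)}2.$$
This is all we need to know about $R$. A symmetry is a self-adjoint element
whose square is $1$.

\begin{lem}\label{sym}
For every sequence $\xi=(\xi_i)_{i\geq0}$ of unit vectors in a real Hilbert
space, there are symmetries $u_i\in R$ such that
$\tau(u_iu_j)=\la\xi_i,\xi_j\ra$ for all $i,j\geq 0$.
\end{lem}

\begin{pf}
Put $c_i=\la\xi_0,\xi_i\ra$ and $s_i=\sqrt{1-c_i^2}$, and write
$\xi_i=c_i\xi_0+s_i\eta_i$ with $\eta_i$ a unit vector (take $\eta_i=\xi_0$
when $s_i=0$). As $s_i\eta_i$ is orthogonal to $\xi_0$,
\begin{equation}\label{vec}
\la\xi_i,\xi_j\ra=c_ic_j+s_is_j\la\eta_i,\eta_j\ra.
\end{equation}
Given arbitrary symmetries $v_i\in R$, consider the self-adjoint elements
\begin{equation}\label{step}
u_i=\begin{pmatrix}c_i&s_iv_i\\ s_iv_i&-c_i\end{pmatrix}\in\M_2(R)=R.
\end{equation}
Their products are
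$$u_iu_j=\begin{pmatrix}
c_ic_j+s_is_jv_iv_j& c_is_jv_j-s_ic_jv_i\\
s_ic_jv_i-c_is_jv_j& c_ic_j+s_is_jv_iv_j
\end{pmatrix}.$$
Thus $u_i^2=1$ and
\begin{equation}\label{tr}
\tau(u_iu_j)=c_ic_j+s_is_j\tau(v_iv_j).
\end{equation}

Let $\xi'=(\eta_1,\eta_2,\dots)$. By induction on $i$, we define a symmetry
$u_i(\xi)$ for all sequences $\xi$ at once, using (\ref{step}) with $v_0=1$
and $v_i=u_{i-1}(\xi')$ for $i\geq1$. The identity
$\tau(u_i(\xi)u_j(\xi))=\la\xi_i,\xi_j\ra$ follows, for all $\xi$, by induction
on $\min(i,j)$. Indeed, if this minimum is $0$, then $s_is_j=0$ because
$s_0=0$. Otherwise the induction hypothesis for $\xi'$ gives
$\tau(v_iv_j)=\la\eta_i,\eta_j\ra$. In both cases (\ref{vec}) and (\ref{tr})
have the same right-hand side.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Complete $(\xi_i)_{i\in I}$ to a sequence of unit vectors indexed by $\N$.
Lemma \ref{sym} provides symmetries with $\tau(u_iu_j)=t_{i,j}$ for $i,j\in I$.
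Let $\tilde M=\B(\ell_2^I)\overline\tens R$ and $\tilde\phi=\phi\tens\tau$.
The diagonal matrix $d=\sum_{i\in I}e_{i,i}\tens u_i$ is a symmetry of
$\tilde M$, so
$$\pi(x)=d(x\tens1)d,\qquad \rho(y)=y\tens1$$
are normal unital $*$-homomorphisms. They intertwine the modular groups, since
that of $\tilde\phi$ is the conjugation by $D^{it}\tens1$, which commutes with
$d$.

Let $\E=\Id\tens\tau:\tilde M\to\B(\ell_2^I)$ be the map that applies $\tau$ to
each entry. The $(i,j)$ entry of $\pi(x)$ is $x_{i,j}u_iu_j$, hence
$\E(\pi(x))=M_T(x)$. Since $\tilde\phi=\phi\circ\E$ and
$\E(z(y\tens1))=\E(z)y$, we get
$$\tilde\phi(\pi(x)\rho(y))=\phi(M_T(x)y),\qquad x,y\in\B(\ell_2^I).$$
Taking $y=1$, and then $x=1$, shows that $\pi$ and $\rho$ preserve the states.
They are therefore Markov.
\end{pf}

The symmetry $u_i$ is reached after $i+1$ steps and lies in the first $i+1$
factors of $R$. This is why no question of convergence arises. In particular,
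when $I=\{0,\dots,n-1\}$, one can replace $R$ by $\M_{2^n}$.

\smallskip

The two ingredients of the lemma are classical when taken separately.
Formula (\ref{vec}) is the first step of the Cholesky decomposition in
hyperspherical coordinates, the numbers $\la\eta_i,\eta_j\ra$ being the partial
correlations of statistics (see \cite{FZ}). The matrix (\ref{step}) is a form of
Halmos's unitary dilation \cite{Ha} of the scalar $c_i$. The same doubling
underlies the usual recursive construction of Clifford matrices, as well as
Huang's signed adjacency matrices of the cube \cite{Hu}.

\smallskip

What has been simplified is the argument, and the operators it produces are not
new. If one unwinds the recursion, $u_i$ becomes a linear combination of the
Jordan--Wigner matrices used in \cite{DJ}. So the relations
$u_iu_j+u_ju_i=2t_{i,j}1$ do hold, although they play no part above. No choice
of matrices could avoid them in general. When $T$ is an extreme point of the set
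of real positive semi-definite $n\times n$ matrices with unit diagonal, these
relations are satisfied by all matrix symmetries whose products have normalized
traces $t_{i,j}$. This is proved by Prakash and Varvitsiotis
\cite[Theorem 1.2 and its proof]{PV}, following \cite{Ts}.

Finally, the recursion depends on an enumeration of $I$. For the application to
Fourier multipliers in \cite{Ri}, where a group has to act on the dilation, the
functorial construction on the Fock space remains the natural one.

\begin{thebibliography}{99}

\bibitem{AD} C.~Anantharaman-Delaroche,
On ergodic theorems for free group actions on noncommutative spaces,
{\it Probab. Theory Related Fields} 135 (2006), 520--546.

\bibitem{DL} C.~Duquet and C.~Le Merdy,
A characterization of absolutely dilatable Schur multipliers,
arXiv:2303.08436.

\bibitem{DJ} K.~Dykema and K.~Juschenko,
Matrices of unitary moments,
{\it Math. Scand.} 109 (2011), 225--239.

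\bibitem{FZ} P.~J.~Forrester and J.~Zhang,
Parametrising correlation matrices,
arXiv:1812.07685.

\bibitem{HM} U.~Haagerup and M.~Musat,
Factorization and dilation problems for completely positive maps on von Neumann
algebras,
{\it Comm. Math. Phys.} 303 (2011), 555--594.

\bibitem{Ha} P.~R.~Halmos,
Normal dilations and extensions of operators,
{\it Summa Brasil. Math.} 2 (1950), 125--134.

\bibitem{Hu} H.~Huang,
Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture,
{\it Ann. of Math.} 190 (2019), 949--955.

\bibitem{PV} A.~Prakash and A.~Varvitsiotis,
Correlation matrices, Clifford algebras, and completely positive semidefinite
rank,
arXiv:1702.06305.

\bibitem{Ri} \'E.~Ricard,
A Markov dilation for self-adjoint Schur multipliers,
{\it Proc. Amer. Math. Soc.} 136 (2008), 4365--4372.

\bibitem{Ro} G.-C.~Rota,
An ``Alternierende Verfahren'' for general positive operators,
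{\it Bull. Amer. Math. Soc.} 68 (1962), 95--102.

\bibitem{T} M.~Takesaki,
{\it Theory of Operator Algebras I--III},
Springer, 2002--2003.

\bibitem{Ts} B.~S.~Tsirelson,
Quantum analogues of the Bell inequalities. The case of two spatially separated
domains,
{\it J. Soviet Math.} 36 (1987), 557--570.

\end{thebibliography}

\end{document}
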